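\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb R}
\def\shf{{\cal F}}
\def\shk{{\cal K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{defi}[theo]{Definition}
\newtheorem{Assumption}[theo]{Assumption}

\begin{document}

\title{An elementary proof of the probabilistic representation
for an irregular porous media type equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Summary:} Blanchard, R\"ockner and Russo proved that the
solution of a one-dimensional porous media type equation with a
non-degenerate, possibly discontinuous, monotone coefficient is the
marginal density of a non-linear diffusion, and that this diffusion is
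unique in law. We give a short and self-contained proof. It rests on an
explicit iteration, one Fourier identity, and It\^o's formula for the
difference of two independent copies of a diffusion. It needs neither
non-linear semigroups, nor the theory of diffusions with measurable
coefficients, nor the superposition principle. A few more lines remove
the non-degeneracy assumption.

\medskip
\noindent{\bf AMS-classification:} 60H30, 60H10, 35K65, 35Q84

\medskip

\section{Introduction}

Fix $T>0$ and put $Q=[0,T]\times\R$. This paper concerns the equation
\begin{equation}\label{PME}
\partial_t u\in\tfrac12\,\partial^2_{xx}\beta(u)\quad\text{on }Q,
\qquad u(0,\cdot)=u_0,
\end{equation}
under the following hypotheses, which are in force throughout.

\begin{Assumption}\label{Ass}
\leavevmode
\begin{itemize}
\item $\beta:\R\to2^\R$ is a maximal monotone graph.
\item There is $c>0$ such that $|w|\le c|r|$ whenever $w\in\beta(r)$.
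\item $u_0$ is a bounded probability density on $\R$.
\end{itemize}
\end{Assumption}

For $r\ne0$ let $\Phi(r)=\{\sqrt{w/r}:w\in\beta(r)\}$, and let $\Phi(0)$
be any non-empty bounded subset of $[0,\infty[$. Then
$\beta(r)=\Phi^2(r)r$. Enlarging $c$, we may suppose that all values of
$\Phi$ are at most $\sqrt c$.

\begin{defi}
$\Phi$ is {\bf non-degenerate} if all its values are bounded below by
some $c_0>0$.
\end{defi}

Following the idea of McKean \cite{McK}, one represents \eqref{PME} by
the non-linear diffusion
\begin{equation}\label{NLSDE}
\left\{
\begin{array}{l}
Y_t=Y_0+\int_0^t\chi(s,Y_s)\,dW_s\quad\text{(in the weak sense)},\\[1mm]
\chi(t,x)\in\Phi(u(t,x))\quad\text{for a.e. }(t,x)\in Q,\\[1mm]
Y_t\text{ has density }u(t,\cdot)\text{ for every }t,\qquad
u(0,\cdot)=u_0 .
\end{array}\right.
\end{equation}
The main result of Blanchard, R\"ockner and Russo
\cite[Theorem 4.4]{BRR} is existence and uniqueness in law for
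\eqref{NLSDE} when $\Phi$ is non-degenerate. Jumps of $\Phi$, which occur
in models of self-organized criticality, are allowed. Our purpose is to
give an elementary proof of this result, which is Theorem \ref{TMain}
below.

The proof in \cite{BRR} solves \eqref{PME} by the Crandall--Liggett
theorem and the elliptic $L^1$-theory of \cite{BeC}, and takes uniqueness
from Brezis and Crandall \cite{BrC}. From Stroock and Varadhan \cite{SV}
it takes the well-posedness of one-dimensional diffusions with measurable
coefficients and a Krylov estimate. A uniqueness theorem for the linear
Fokker--Planck equation, \cite[Theorem 3.8]{BRR}, joins the two parts.
That theorem was extended by Belaribi and Russo \cite{BeR}, and
degenerate coefficients were studied in \cite{BaRR}. The shortest route
to existence previously known to us is that of Barbu and R\"ockner
\cite{BaR18}. They solve the equation by semigroup methods and then apply
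the superposition principle of Figalli \cite{Fig} and Trevisan
\cite{Tre}. In this approach uniqueness in law comes from two uniqueness
theorems, one for the non-linear equation and one for the linearized
equation; see for instance \cite{BaR23}. These methods also cover drifts
and higher dimensions, which we do not consider.

We use none of those results. The link between \eqref{PME} and
\eqref{NLSDE} will be expressed as follows. We identify a density with
its measure and write $\la z,\varphi\ra=\int\varphi\,dz$.

\begin{defi}
Let $z(t),\zeta(t)$, $t\in[0,T]$, be Borel families of signed measures on
$\R$ with uniformly bounded total variation. We call $(z,\zeta)$ a
{\bf solution pair} if, for all $t\in[0,T]$ and
$\varphi\in C_0^\infty(\R)$,
\begin{equation}\label{Pair}
\la z(t),\varphi\ra=\la z(0),\varphi\ra
+\frac12\int_0^t\la\zeta(r),\varphi''\ra\,dr .
\end{equation}
Solution pairs on $[s,T]$ are defined likewise.
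\end{defi}

\begin{lemma}\label{LIto}
Let $\chi$ be a bounded Borel function on $Q$, and let $Y$ be a weak
solution of
\begin{equation}\label{SDE}
Y_t=Y_0+\int_0^t\chi(r,Y_r)\,dW_r
\end{equation}
on $(\Omega,\shf,(\shf_t),P)$. For $s<T$ and $A\in\shf_s$ put
$z(t)=P(A\cap\{Y_t\in\cdot\,\})$. Then $(z,\chi^2z)$ is a solution pair
on $[s,T]$.
\end{lemma}

\begin{proof}
Expand $\varphi(Y_t)-\varphi(Y_s)$ by It\^o's formula and integrate
over $A$.
\end{proof}

The proof of the theorem has three ingredients.

\begin{enumerate}
\item {\it An explicit iteration} produces a solution of \eqref{PME}. At
each step part of the mass stays in place and the rest is spread by a
Gaussian kernel. This is the scheme of Berger, Brezis and Rogers
\cite{BBR} (see also \cite{Kob}), applied to the Yosida approximation of
$\beta$. We pass to the limit directly, by the compactness argument
familiar for monotone schemes \cite{CM} and by Minty's trick.

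\item {\it A Fourier identity} gives uniqueness for the non-linear and
the linear equation at once. It is a form of the classical $H^{-1}$
estimate, which goes back to Ole\u{\i}nik (see \cite[Chapter 5]{Vaz}) and
also underlies \cite{BrC,BRR,BeR}. Those three papers regularize with
$(\varepsilon-\Delta)^{-1}$. Working at a fixed frequency makes
regularization unnecessary.

\item {\it Two independent copies} $Y,Y'$ of a diffusion give the square
integrability needed in item 2. The squared $L^2(Q)$-norm of the density
of $Y$ is the expected occupation density of $Y-Y'$ at zero, and It\^o's
formula bounds it. The resulting inequality is a one-dimensional case of
Krylov's estimate \cite[Chapter 2]{Kry}. We know no reference for this
proof of it, but two-particle functionals are a known device in
one-dimensional kinetic theory; see Bony \cite{Bon}.
\end{enumerate}

Two standard arguments, which we write out, complete the proof. One is
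Krylov's passage to the limit from smoothed coefficients
\cite[Section 2.6]{Kry}. The other is the induction from one-dimensional
to finite-dimensional distributions \cite[Section 6.2]{SV}, carried out
within a restricted class of solutions as in \cite{Fig,Tre}.

Section 2 fixes notation and lists the textbook facts that we use.
Section 3 contains items 1 and 2. Section 4 contains item 3, the proof of
the theorem, and its extension to degenerate $\Phi$.

\section{Preliminaries}

We write $\|\cdot\|_1$ for the norm of $L^1(\R)$ and $\|\cdot\|_2$ for
that of $L^2(Q)$. The space $C_0(Q)$ consists of the continuous functions
on $Q$ with compact support. The centered Gaussian density of variance
$1/n$ is denoted by $g_n$, and convolutions act on the space variable.

A family of measures $v(t)$ is said to belong to $L^2(Q)$ if the measure
$v(t)(dx)\,dt$ has a density in $L^2(Q)$. That density is again denoted
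by $v$.

\begin{rem}\label{RL2}
Let $v_n(t)$ and $v(t)$ be Borel families of probability measures with
$v_n(t)\to v(t)$ weakly for each $t$. If $\|v_n\|_2\le K$ for all $n$,
then $v\in L^2(Q)$ and $\|v\|_2\le K$. Indeed, for $f\in C_0(Q)$ the
inequality $|\int_0^T\la v_n(t),f(t,\cdot)\ra dt|\le K\|f\|_2$ passes to
the limit.
\end{rem}

\begin{rem}\label{RTest}
Identity \eqref{Pair} extends to $\varphi(x)=e^{-i\xi x}$, $\xi\in\R$.
To see this, multiply $\varphi$ by $\psi(x/R)$, where
$\psi\in C_0^\infty(\R)$ equals $1$ near $0$, and let $R\to\infty$. The
case $\xi=0$ shows that the mass of $z(t)$ is constant.
\end{rem}

A graph as in Assumption \ref{Ass} is that of a non-decreasing function
on $\R$ with its jumps filled in, and $\beta(0)=\{0\}$. So, for each
$n\ge1$, every $r\in\R$ has a unique decomposition
\begin{equation}\label{Split}
r=J_n(r)+D_n(r),\qquad nD_n(r)\in\beta(J_n(r)).
\end{equation}
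Both $J_n$ and $D_n$ vanish at $0$. Since $\beta$ is monotone, their
increments never have opposite signs. Hence both are non-decreasing, and
\begin{equation}\label{Abs}
|J_n(r)-J_n(r')|+|D_n(r)-D_n(r')|=|r-r'| .
\end{equation}

Besides It\^o's formula and Plancherel's theorem, we use the following
facts. For (b), (c) and (d) see \cite{KS}, Sections 5.2, 2.4 and 5.4
respectively.

\begin{itemize}
\item[(a)] (Kolmogorov--Riesz.) A bounded subset of $L^1(\R)$ on which
$\|f(\cdot+h)-f\|_1\to0$ uniformly as $h\to0$ is relatively compact in
$L^1_{\rm loc}(\R)$.

\item[(b)] (It\^o.) If $\chi$ is bounded, Borel, and Lipschitz in $x$
uniformly in $t$, then \eqref{SDE} has a solution for every initial law.

\item[(c)] (Kolmogorov.) If continuous processes $Y^n$ have a common
initial law and $\sup_nE|Y^n_t-Y^n_s|^4\le{\rm const}\,(t-s)^2$, then
their laws are tight on $C([0,T])$.

\item[(d)] Let $\chi$ be bounded and Borel, and let $Y$ be the coordinate
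process on $C([0,T])$. A probability measure under which
$\varphi(Y_t)-\frac12\int_0^t\chi^2(r,Y_r)\varphi''(Y_r)\,dr$ is a
martingale for every $\varphi\in C_0^\infty(\R)$ is the law of a weak
solution of \eqref{SDE}.
\end{itemize}

\section{The porous media equation with a multivalued coefficient}

We first construct a solution of \eqref{PME}.

\begin{prop}\label{PEx}
There is a solution pair $(u,\eta)$ such that
$u\in C([0,T];L^1(\R))$, $u(0)=u_0$, each $u(t)$ is a probability density
bounded by $M:=\|u_0\|_\infty$, and $\eta\in\beta(u)$ a.e.\ on $Q$.
\end{prop}

\begin{proof}
1. {\it The iteration.} For $f\in L^1(\R)$ put
\[
S_nf=J_n(f)+g_n*D_n(f).
\]
The map $S_n$ preserves the integral and commutes with translations. By
\eqref{Abs}, $\|S_nf-S_n\tilde f\|_1\le\|f-\tilde f\|_1$. If
$0\le f\le M$, then $0\le S_nf\le J_n(M)+D_n(M)=M$. Therefore the
functions $u_n(t):=S_n^{\lfloor n^2t\rfloor}u_0$ are probability
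densities, and they lie in the set
\begin{align*}
\shk=\{f:\ &0\le f\le M,\ \|f\|_1\le1,\\
&\|f(\cdot+h)-f\|_1\le\|u_0(\cdot+h)-u_0\|_1\text{ for all }h\}.
\end{align*}
By (a) and Fatou's lemma, $\shk$ is compact in $L^1_{\rm loc}(\R)$. On
$\shk$, convergence in the sense of distributions thus implies
convergence in $L^1_{\rm loc}(\R)$.

Let $\eta_n=nD_n(u_n)$. By \eqref{Split}, $\eta_n\in\beta(J_n(u_n))$, so
$0\le\eta_n\le cu_n$. Summing the increments
$S_nu_n-u_n=(g_n*\eta_n-\eta_n)/n$ gives, for
$\varphi\in C_0^\infty(\R)$,
\begin{equation}\label{Disc}
\la u_n(t),\varphi\ra=\la u_0,\varphi\ra+
\int_0^{\lfloor n^2t\rfloor/n^2}
\la\eta_n(s),\,n(g_n*\varphi-\varphi)\ra\,ds .
\end{equation}

2. {\it The limit.} The $\eta_n$ are bounded in $L^2(Q)$, so along a
subsequence they converge weakly to some $\eta$. By Taylor's formula,
$n(g_n*\varphi-\varphi)\to\frac12\varphi''$ uniformly, while
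$\|\eta_n(s)\|_1\le c$. So for every $t$ the right-hand side of
\eqref{Disc} tends to
$\la u_0,\varphi\ra+\frac12\int_0^t\la\eta(s),\varphi''\ra ds$, which is
continuous in $t$. Consequently $u_n(t)$ converges in $L^1_{\rm loc}$ to
some $u(t)\in\shk$, the map $t\mapsto u(t)$ is continuous in
$L^1_{\rm loc}$, and $0\le\eta\le cu$. Thus $(u,\eta)$ is a solution
pair.

By Remark \ref{RTest}, each $u(t)$ has mass one. For probability
densities $f_k$ and $f$ we have $\|f_k-f\|_1=2\int(f-f_k)^+$, so
convergence in $L^1_{\rm loc}$ implies convergence in $L^1$. Hence
$u\in C([0,T];L^1(\R))$ and $u_n(t)\to u(t)$ in $L^1(\R)$. By bounded
convergence $u_n\to u$ in $L^2(Q)$, and then also
$J_n(u_n)=u_n-\eta_n/n\to u$ in $L^2(Q)$.

3. {\it The inclusion.} Let $p=J_1(u+\eta)$ and $q=D_1(u+\eta)$. These
functions lie in $L^2(Q)$ and satisfy $q\in\beta(p)$ and $p+q=u+\eta$. By
monotonicity,
\[
0\le\int_Q(J_n(u_n)-p)(\eta_n-q)\ \longrightarrow\
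\int_Q(u-p)(\eta-q)=-\|u-p\|_2^2 .
\]
So $u=p$ and $\eta=q\in\beta(u)$ a.e.
\end{proof}

Every uniqueness statement below comes from the next result.

\begin{theo}\label{TUn}
Let $(z,\zeta)$ be a solution pair with $z(0)=0$, such that $z$ and
$\zeta$ belong to $L^2([\kappa,T]\times\R)$ for every $\kappa>0$. Put
$\hat z(t,\xi)=\la z(t),e^{-i\xi\cdot}\ra$. Then, for $0<t\le T$,
\begin{equation}\label{Energy}
H(t):=\int_\R\frac{|\hat z(t,\xi)|^2}{\xi^2}\,d\xi
=-2\pi\lim_{\kappa\downarrow0}\int_\kappa^t\!\!\int_\R z\zeta\,dx\,ds .
\end{equation}
In particular, if $z\zeta\ge0$ a.e., then $z(t)=0$ for every $t$ and
$\zeta=0$ a.e.
\end{theo}

\begin{proof}
By Remark \ref{RTest},
\begin{equation}\label{Four}
\hat z(t,\xi)=-\frac{\xi^2}2\int_0^t\hat\zeta(s,\xi)\,ds .
\end{equation}
If $C$ bounds the total variations of $z$ and $\zeta$, then
$|\hat z|\le C$ and $|\hat z|\le Ct\xi^2$. Hence
\[
H(t)\le C^2\int_\R\min(\xi^{-2},t)\,d\xi=4C^2\sqrt t .
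\]
For fixed $\xi\ne0$, \eqref{Four} gives
$\partial_t|\hat z|^2/\xi^2=-{\rm Re}\,(\overline{\hat z}\,\hat\zeta)$
for a.e.\ $t$. By Plancherel's theorem the right-hand side is integrable
on $[\kappa,t]\times\R$, and integration yields
\[
H(t)-H(\kappa)=-2\pi\int_\kappa^t\!\!\int_\R z\zeta\,dx\,ds .
\]
Letting $\kappa\downarrow0$ proves \eqref{Energy}. If $z\zeta\ge0$, then
$H\equiv0$, so $z\equiv0$. Differentiating \eqref{Four} in $t$ then gives
$\hat\zeta=0$ a.e., and so $\zeta=0$ a.e.
\end{proof}

\begin{rem}
For $\zeta=2az$, with $a\ge0$ bounded and Borel, the last assertion
contains the linear uniqueness theorem \cite[Theorem 3.8]{BRR}.
\end{rem}

\section{The probabilistic representation}

By the {\it marginals} of a process $Y$ we mean the family of the laws of
$Y_t$, $t\in[0,T]$.

\subsection{The non-degenerate case}

We begin with the square integrability of the marginals.

\begin{lemma}\label{LTwo}
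Let $Y_t=Y_0+\int_0^t\sigma_s\,dW_s$, where $\sigma$ is progressively
measurable and $0<\delta\le\sigma^2\le C$. Then the marginals $v$ of $Y$
belong to $L^2(Q)$, and
\[
\|v\|_2^2\le\frac{\sqrt{2CT}}{2\delta}.
\]
\end{lemma}

\begin{proof}
On the product space let $Y'$ be an independent copy of $Y$, and put
$Z=Y-Y'$. Then $Z-Z_0$ is a martingale, and
$2\delta\,dt\le d[Z]_t\le2C\,dt$. Choose $G$ with $G''=g_n*g_n$ and
$G'(0)=0$, so that $|G'|\le\frac12$. By independence and the symmetry of
$g_n$,
\[
E\,G''(Z_t)=E\int_\R g_n(x-Y_t)\,g_n(x-Y'_t)\,dx
=\int_\R(g_n*v(t))^2\,dx .
\]
It\^o's formula now gives
\begin{align*}
\delta\,\|g_n*v\|_2^2&\le\frac12E\int_0^TG''(Z_t)\,d[Z]_t
=E\big(G(Z_T)-G(Z_0)\big)\\
&\le\frac12E|Z_T-Z_0|\le\frac12\sqrt{2CT}.
\end{align*}
Let $n\to\infty$ and use Remark \ref{RL2}.
\end{proof}

A bound of this kind allows us to pass to the limit in measurable
coefficients.

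\begin{prop}\label{PLim}
Let $\chi_n$ and $\chi$ be uniformly bounded Borel functions with
$\chi_n^2\to\chi^2$ in $L^2_{\rm loc}(Q)$. Suppose that \eqref{SDE} with
coefficient $\chi_n$ has a weak solution with initial law $u_0$ and
marginals $v_n$, and that $\|v_n\|_2\le K$ for all $n$. Then \eqref{SDE}
with coefficient $\chi$ has a weak solution with initial law $u_0$ and
marginals in $L^2(Q)$.
\end{prop}

\begin{proof}
Let $P_n$ be the laws of the given solutions on $C([0,T])$, with
expectations $E_n$, and let $Y$ be the coordinate process. By the
Burkholder--Davis--Gundy inequality and (c), we may assume that
$P_n\to P$ weakly. The marginals $v$ under $P$ satisfy $v(0)=u_0$ and, by
Remark \ref{RL2}, $\|v\|_2\le K$.

Fix $s<t$, $\varphi\in C_0^\infty(\R)$, and a continuous function
$\Theta$ of the path on $[0,s]$ with $|\Theta|\le1$. For bounded Borel
$f\in L^2(Q)$ put
\[
N(f)=\Theta\cdot\Big(\varphi(Y_t)-\varphi(Y_s)
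-\int_s^tf(r,Y_r)\,dr\Big).
\]
By the Cauchy--Schwarz inequality, the maps $f\mapsto E_nN(f)$ and
$f\mapsto EN(f)$ are $K$-Lipschitz for $\|\cdot\|_2$. Take
$f_n=\frac12\chi_n^2\varphi''$ and $f=\frac12\chi^2\varphi''$. Then
$f_n\to f$ in $L^2(Q)$, and $E_nN(f_n)=0$ by It\^o's formula. For
$h\in C_0(Q)$ the functional $N(h)$ is bounded and continuous, so
\[
|EN(h)|=\lim_n|E_nN(h)-E_nN(f_n)|\le K\|h-f\|_2 .
\]
Letting $h\to f$ in $L^2(Q)$ gives $EN(f)=0$. Now apply (d).
\end{proof}

We can now prove the representation theorem.

\begin{theo}[{\cite[Theorem 4.4]{BRR}}]\label{TMain}
Let Assumption \ref{Ass} hold and let $\Phi$ be non-degenerate. Then
there is a process $Y$, unique in law, which satisfies \eqref{NLSDE} for
some bounded Borel function $\chi$ and some
$u\in C([0,T];L^1(\R))\cap L^\infty(Q)$. The function $u$ is the solution
of \eqref{PME} given by Proposition \ref{PEx}.
\end{theo}

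\begin{proof}
1. {\it Existence.} Take $(u,\eta)$ from Proposition \ref{PEx}, in Borel
versions, and fix $c_1\in\Phi(0)$. Put $\chi=\sqrt{\eta/u}$ where $u>0$
and $\eta\in\beta(u)$, and $\chi=c_1$ elsewhere. Then
$c_0\le\chi\le\sqrt c$, and almost everywhere $\chi\in\Phi(u)$ and
$\chi^2u=\eta$.

The functions $\chi_n=g_n*\chi$ obey the same bounds and converge to
$\chi$ a.e. Each of them is Lipschitz in $x$, uniformly in $t$. By (b)
and Lemma \ref{LTwo}, the hypotheses of Proposition \ref{PLim} hold. So
\eqref{SDE} has a weak solution $Y$ with initial law $u_0$ and marginals
$v\in L^2(Q)$. By Lemma \ref{LIto}, $(v-u,\chi^2(v-u))$ is a solution
pair. It lies in $L^2(Q)$ and starts from zero, so Theorem \ref{TUn}
gives $v(t)=u(t)$ for every $t$. Thus $Y$ solves \eqref{NLSDE}.

\smallskip
2. {\it Uniqueness of the marginals.} Let $(Y^i,\chi_i,u_i)$, $i=1,2$, be
two solutions. By Lemma \ref{LIto}, the $(u_i,\chi_i^2u_i)$ are solution
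pairs. They lie in $L^2(Q)$, and $\chi_i^2u_i\in\beta(u_i)$ a.e. Since
$\beta$ is monotone, the last assertion of Theorem \ref{TUn} applies to
their difference. It gives $u_1=u_2=:u$ and $\chi_1^2u=\chi_2^2u$ a.e.

\smallskip
3. {\it Uniqueness in law.} Let $0=t_0<t_1<\dots<t_m\le T$. We show by
induction on $k$ that the law of $(Y^i_{t_0},\dots,Y^i_{t_k})$ does not
depend on $i$. This is clear for $k=0$. Assume it for some $k<m$, fix a
Borel set $B\subset\R^{k+1}$, and put
\[
w_i(t)=P\big((Y^i_{t_0},\dots,Y^i_{t_k})\in B,\ Y^i_t\in\cdot\,\big),
\qquad t\in[t_k,T].
\]
The induction hypothesis gives $w_1(t_k)=w_2(t_k)$. Since
$0\le w_i\le u$, each $w_i$ is square integrable, and
$\chi_2^2w_2=\chi_1^2w_2$ a.e.\ by step 2. By Lemma \ref{LIto},
$(w_1-w_2,\chi_1^2(w_1-w_2))$ is therefore a solution pair on $[t_k,T]$.
Theorem \ref{TUn}, with initial time $t_k$, gives
$w_1(t_{k+1})=w_2(t_{k+1})$. This completes the induction.
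\end{proof}

\begin{rem}
\leavevmode
\begin{enumerate}
\item The statement in \cite{BRR} has $\chi\in(L^1\cap L^\infty)(Q)$.
Since $\chi\ge c_0$ a.e., this must be read as $\chi\in L^\infty(Q)$. It
is $\chi^2u$ that lies in $(L^1\cap L^\infty)(Q)$.
\item The only regularity of $u_i$ used in steps 2 and 3 is
$u_i\in L^2(Q)$, and this is automatic by Lemma \ref{LTwo}. So uniqueness
holds among all solutions of \eqref{NLSDE}, whether or not $u$ is assumed
bounded or continuous in time.
\end{enumerate}
\end{rem}

\subsection{The degenerate case}

Non-degeneracy served only to bound the marginals of the approximating
diffusions. Identity \eqref{Energy} can provide that bound instead, in
the manner of the duality lemma of Pierre and Schmitt (see \cite{Mou}).
The existence part of the next statement is known from \cite{BaR18}, and
under further hypotheses from \cite{BRR,BaRR}. For uniqueness with
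smooth $\beta$ see \cite{BaR23}.

\begin{prop}
Theorem \ref{TMain} remains true without the non-degeneracy of $\Phi$.
\end{prop}

\begin{proof}
Define $u$ and $\chi$ as in step 1, so that now $0\le\chi\le\sqrt c$. Let
$\chi_n=g_{m(n)}*(\chi^2+1/n)^{1/2}$. By dominated convergence we can
take $m(n)$ so large that
\[
\big\|(\chi_n^2-\chi^2-1/n)(u+e^{-|x|})\big\|_2\le1/n .
\]
Then $1/n\le\chi_n^2\le c+1$, $\chi_n^2\to\chi^2$ in $L^2_{\rm loc}(Q)$,
and $\|(\chi_n^2-\chi^2)u\|_2\le(1+\|u\|_2)/n$.

By (b) and Lemma \ref{LTwo}, equation \eqref{SDE} with coefficient
$\chi_n$ and initial law $u_0$ has a solution with marginals
$v_n\in L^2(Q)$. Consider the solution pair
\[
z=v_n-u,\qquad
\zeta=\chi_n^2v_n-\chi^2u=\chi_n^2z+(\chi_n^2-\chi^2)u .
\]
By \eqref{Energy}, $\int_Qz\zeta\le0$. Hence
\[
\frac1n\|z\|_2^2\le\int_Q\chi_n^2z^2\le\int_Q(\chi^2-\chi_n^2)uz
\le\frac{1+\|u\|_2}n\,\|z\|_2 .
\]
So $\|v_n\|_2\le1+2\|u\|_2$, and Proposition \ref{PLim} applies. The rest
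of the proof of Theorem \ref{TMain} is unchanged.
\end{proof}

\end{document}
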